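\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\NN}{\mathcal N}
\title{Repeated Kronrod extension of Gauss rules:\\ A threshold for Patterson's process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patterson's process adds $N$ nodes to a quadrature rule with $N-1$ nodes so as to maximize the degree, and then repeats. We determine when it continues forever, with interlacing nodes and positive weights, for the Gegenbauer weights $(1-x^2)^{\lambda-1/2}$ with $\lambda$ near $1$. Starting from any Gauss rule, this happens if and only if $\lambda\le1$. Infinite Patterson sequences were previously known for Chebyshev and Bernstein--Szeg\H{o} weights, where the rules are explicit. We also prove that the process breaks down for $5/4<\lambda<2$ and every large Gauss rule. Consequently, it breaks down for every large Lobatto rule with constant weight. The Gauss--Legendre case $\lambda=1/2$ remains open.
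\end{abstract}

\section{Introduction}

Fix $\lambda>0$ and put $w(x)=(1-x^2)^{\lambda-1/2}$. A \emph{rule of size $N$} is an interpolatory quadrature formula for $w$ with $N-1$ distinct nodes in $(-1,1)$. The nodes cut $[-1,1]$ into $N$ \emph{cells}. Let $H$ be the node polynomial. Adding the zeros of a polynomial $F$ of degree $N$ gives a formula exact to degree $3N-2$ precisely when
\begin{equation}\label{eq:orth}
 \int_{-1}^1H(x)F(x)x^jw(x)\,dx=0\qquad(0\le j<N).
\end{equation}
We call this extension \emph{regular} if $F$ has a zero inside each cell and all weights of the extended formula are positive. A regular extension is unique, and it is a rule of size $2N$. \emph{Patterson's process} starts from the $n$-point Gauss rule $Q_0$ and takes $Q_{k+1}$ to be the regular extension of $Q_k$. The process is \emph{infinite} if every $Q_k$ exists, and otherwise it \emph{breaks down}. Because $Hw$ changes sign, the general theory of orthogonal polynomials guarantees none of the steps.

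In 1964, Kronrod~\cite{Kronrod} introduced the first step as a way to estimate quadrature errors. In 1968, Patterson~\cite{Patterson} treated Gauss and Lobatto rules and iterated the construction numerically for $w=1$. His nested rules have become standard in automatic integration and in sparse grids. Their success raises the following existence problem; see~\cite{Gautschi,Notaris,EoM} for its background.

\begin{problem}\label{prob}
For which $\lambda$ and $n$ is Patterson's process infinite?
\end{problem}

The first step has been studied in detail. In 1935, Szeg\H{o}~\cite{Szego35} proved that its nodes interlace for $0<\lambda\le2$, and in 1978 Monegato~\cite{Monegato78} proved that its weights are positive for $0<\lambda\le1$. Peherstorfer and Petras~\cite{PP} showed in 2000 that it fails for $\lambda>3$ and large $n$.

Much less is known about later steps. Monegato~\cite{Monegato76} observed in 1976 that certain Chebyshev rules can be extended indefinitely, which settles $\lambda=1$. In 1990, Peherstorfer~\cite{Peherstorfer} obtained repeated extensions for the Bernstein--Szeg\H{o} weights, that is, for $\sqrt{1-x^2}$ divided by a positive polynomial. In the same year, Rabinowitz, Elhay, and Kautsky~\cite{REK} examined the second step numerically. We know of no earlier proof that the process is infinite for any pair $(\lambda,n)$ with $\lambda\ne1$. Here we solve Problem~\ref{prob} for all $n$ and all $\lambda$ in a fixed neighbourhood of $1$.

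\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon>0$ such that, for every $n\ge1$ and every $\lambda$ with $|\lambda-1|\le\varepsilon$, Patterson's process is infinite if and only if $\lambda\le1$.
\end{theorem}

The obstruction on the right of the threshold also applies far from it.

\begin{theorem}\label{thm:break}
If $5/4<\lambda<2$, then Patterson's process breaks down for all sufficiently large $n$.
\end{theorem}

\begin{corollary}\label{cor:lobatto}
For all sufficiently large $n$, the $(n+2)$-point Lobatto rule for $\int_{-1}^1f(x)\,dx$ has only finitely many successive Patterson extensions with interlacing nodes and positive weights.
\end{corollary}

To deduce the corollary, apply the Lobatto rule and its extensions to $(1-x^2)f(x)$. This turns them into Patterson's process for $\lambda=3/2$. We have not computed $\varepsilon$, and our results do not decide the Gauss--Legendre case $\lambda=1/2$.

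We count the nodes by following the phase of the Cauchy transform of $Hw$. Section~\ref{sec:prelim} gives an exact formula for one step: the transform is squared, multiplied by a scalar factor, and corrected by a Cauchy integral. Exact squaring is what underlies the examples in~\cite{Monegato76,Peherstorfer}. The use of the Cauchy transform goes back to~\cite{Szego35}, and the reduction of a Pad\'e problem to an integral equation is in the spirit of Nuttall~\cite{Nuttall}.

Squaring doubles all earlier relative errors, so continuity in $\lambda$ controls only finitely many steps. In Section~\ref{sec:step} we find estimates that reproduce themselves, provided that the amplitude of the transform does not become too small. A first-order computation shows that the amplitude is driven upward for $\lambda<1$ and downward for $\lambda>1$. Section~\ref{sec:break} uses potential theory to show that a small amplitude is impossible in an infinite process.

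\section{Preliminaries}\label{sec:prelim}

Write $\delta=1-\lambda$, so that $w=(1-x^2)^{1/2-\delta}$, and assume $-1<\delta\le1/4$. We continue $w$ analytically to $\mathbb C\setminus\Delta$, where $\Delta=(-\infty,-1]\cup[1,\infty)$. Values on $\Delta$ are limits from above. We take $H(1)>0$ and denote the nodes by $x_i$ and the weights for $w\,dx/\pi$ by $\omega_i$. The \emph{transform} of the rule is
\begin{equation}\label{eq:C}
 C(x)=\frac1\pi\int_{-1}^1\frac{H(y)w(y)}{x-y}\,dy
 =H(x)\Bigl(\frac1\pi\int_{-1}^1\frac{w(y)\,dy}{x-y}-\sum_i\frac{\omega_i}{x-x_i}\Bigr).
\end{equation}
Condition~\eqref{eq:orth} holds if and only if there is a polynomial $G$ with
\begin{equation}\label{eq:pade}
 FC-G=O(x^{-N-1})\qquad(x\to\infty),
\end{equation}
and then $FC-G$ is the transform of $HF$. The weight at a new node $y$ is $G(y)/(HF)'(y)$, so $F$ and $G$ are coprime for a regular extension. Any other solution $(F_1,G_1)$ with $\deg F_1\le N$ has $FG_1-F_1G=O(1/x)$, so $F_1$ is a constant multiple of $F$. Thus a regular extension is unique, and the linear system~\eqref{eq:orth} for monic $F$ is nonsingular. In particular each $Q_k$ is symmetric, and its transform is $O(x^{-N/2-1})$, where $N=2^k(n+1)$. From now on, every rule is some $Q_k$.

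Let $C_+$ and $C_-$ be the continuations of $C$ to $\mathbb C\setminus\Delta$ from the upper and lower half-planes. Then $C_-(x)=\overline{C_+(\bar x)}$ and $C_--C_+=2iwH$. Put
\[
 S=C_++C_-,\qquad W=C_+C_-=\tfrac14S^2+w^2H^2.
\]
The function $W$ is even, and $S$ has the parity of $N$. We have
\begin{equation}\label{eq:weights}
 \Ima C_+=-wH\ \text{ on }(-1,1),\qquad \omega_i=-C_+(x_i)/H'(x_i).
\end{equation}
For $\delta\ne-1/2$, comparison of jumps gives a function $A$, analytic for $\Rea x>-1$, such that
\begin{equation}\label{eq:local}
 C=A-\sec(\pi\delta)(x^2-1)^{1/2-\delta}H,\qquad S=2A-2\tan(\pi\delta)\,wH.
\end{equation}
For $\delta=-1/2$, the second formula holds with a nonzero multiple of $\log(1-x)$ in place of $\tan\pi\delta$.

Suppose $\delta\ne0$. For $y>1$ we have $S(y)=2C(y)+2e^{i\pi\delta}|w(y)|H(y)$. Hence $\xi(y)=\pi^{-1}\arg S(y)$ lies in $(-1,1)$, has the sign of $\delta$, and equals $\delta+O(1/y)$ at infinity. Given $v(0)>0$, define
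\begin{equation}\label{eq:v}
 v(x)=v(0)\exp\Bigl(-\int_1^\infty\xi(y)\Bigl(\frac{2y}{y^2-x^2}-\frac2y\Bigr)dy\Bigr).
\end{equation}
This function is even, $|\arg v|\le\pi$, and $|v|\asymp|x|^{2\delta}$ at infinity. Since $\arg v=-\arg S$ and $W=CS-C^2$ on $\Delta$,
\begin{equation}\label{eq:im}
 \Ima(vS)=0,\qquad \Ima(vW)=-C^2\Ima v\qquad\text{on }\Delta.
\end{equation}

When $C(1)>0$, the function $\xi$ is H\"older continuous and vanishes at $1$, and we normalize $v(1)=1$. By reflection, $P=vS$ is then entire, and by its growth it is a polynomial of degree $N$. By~\eqref{eq:weights}, $S$ alternates in sign at the cell endpoints. So $P$ has simple zeros $y_1,\dots,y_N$, one inside each cell, and $W(y_j)>0$.

\begin{lemma}\label{lem:exact}
Let $0<|\delta|\le1/4$ and $C(1)>0$. For a bounded real function $\Phi$ on $\Delta$, put
\[
 K(x)=\frac1\pi\int_\Delta\frac{(\Phi PC^2\Ima v)(y)}{y-x}\,dy.
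\]
Suppose that $\Phi$ is the restriction of the rational function
\begin{equation}\label{eq:Phi}
 \Phi(x)=1-\sum_{j=1}^N\frac{K(y_j)}{(vWP')(y_j)\,(x-y_j)}.
\end{equation}
Then $F=\Phi P$ and $G=\Phi vW+K/P$ are polynomials satisfying~\eqref{eq:pade}, $\deg F=N$, and
\begin{equation}\label{eq:exact}
 FC_+-G=\Phi vC_+^2-K/P.
\end{equation}
\end{lemma}
\begin{proof}
The density of $K$ is H\"older continuous, vanishes at $\pm1$, and is $O(|y|^{-3/2})$. By~\eqref{eq:im}, the function $vWF+K$ is real on $\Delta$. It is bounded near $\pm1$ and has polynomial growth, so it is a polynomial. By~\eqref{eq:Phi} it vanishes at every $y_j$, so $G$ is a polynomial. Identity~\eqref{eq:exact} follows from $SC_+-W=C_+^2$. On the positive imaginary axis its right-hand side is $O(|x|^{-N-1})$. This gives~\eqref{eq:pade}, because $FC-G$ is meromorphic at infinity.
\end{proof}

For the Gauss rule of size $N$, the classical formula used in~\cite{Szego35} says that $C(\cosh u)$ is a constant multiple of $e^{-Nu}\,{}_2F_1(\delta,N;N+1-\delta;e^{-2u})$. By Euler's integral, this is a multiple of $e^{-Nu}\,\mathbb E[Z^{-\delta}]$. Here
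\[
 Z=N(1-e^{-2u})+e^{-2u}V,
\]
and $V$ has density proportional to $V^{-\delta}(1-V/N)^{N-1}$ on $(0,N)$. For small $\delta$ and $\Rea u\ge-1$, the moments of order $\pm1/4$ of $|Z|/(1+N|1-e^{-2u}|)$ are bounded by an absolute constant. Normalizing $C(1)=1$, we obtain
\begin{equation}\label{eq:gauss}
 C_+(\cosh u)=e^{-Nu}\bigl(1+N|1-e^{-2u}|\bigr)^{-\delta}\bigl(1+O(\delta)\bigr)
 \qquad(\Rea u\ge-1,\ 0<\Ima u\le3),
\end{equation}
uniformly in $N$. The same argument applies to small complex $\delta$.

When $\delta=0$, every $Q_k$ is a Gauss rule, with Chebyshev polynomials $H=U_{N-1}$ and $F=2T_N$ and with $C(\cosh u)=e^{-Nu}$. By nonsingularity, for fixed $n$ and $k$ the rule $Q_k$ exists for small $\delta$ and depends analytically on $\delta$. The next bound is uniform in $n$ and $k$.

\begin{lemma}\label{lem:variation}
There is an absolute constant $c$ such that every $Q_k$ satisfies
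\[
 \frac{\partial}{\partial\delta}\Big|_{\delta=0}\log\Bigl|\frac{C_+(\cos\varphi)}{C(1)}\Bigr|
 \ge-\log(1+N\varphi)-c\qquad(0<\varphi\le\pi/2).
\]
\end{lemma}
\begin{proof}
Write $H=U_{N-1}-\delta\sum b_jU_{N-1-j}+O(\delta^2)$, where $j$ is even and $0<j<N$. For the Gauss rule of size $N$, orthogonality and the expansion $-\log(2\sin\varphi)=\sum_{l\ge1}\cos(2l\varphi)/l$ give
\[
 b_j=\beta_N(j):=\frac2j-\frac2{2N-j}.
\]
In general put $d_j=b_j-\beta_N(j)$, and mark the next rule with hats. Condition~\eqref{eq:orth} gives $\hat d_j=0$ for $j\ge N$. To first order, the node angle $\varphi=i\pi/N$ is displaced by $-\delta N^{-1}\sum b_j\sin j\varphi$. The next rule retains this node, so $\hat b_j-\hat b_{2N-j}=2b_j$ for $j<N$. Hence
\[
 \hat d_j=2d_j+\frac{4(N-j)}{j(2N-j)}-\frac{4(N-j)}{(2N+j)(4N-j)}\ge2d_j\qquad(j<N).
\]
By induction, all $d_j$ are nonnegative. To first order, $C(\cosh u)$ is the Gauss transform multiplied by $1-\delta\sum d_je^{ju}$. The derivative in the lemma therefore exceeds its value for the Gauss rule by $\sum d_j(1-\cos j\varphi)\ge0$. Now apply~\eqref{eq:gauss}.
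\end{proof}

\section{Estimates near the endpoints and in the interior}\label{sec:step}

In this section $0<|\delta|\le\varepsilon$. We choose large constants $M,T,R,\kappa_0,M_1$, in this order, and then choose $\varepsilon$ small. Implied constants may depend on $M$, which is absolute, and on other constants only as shown by subscripts. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\varepsilon$, uniformly in $n$ and $k$.

Normalize $C(1)=1$, define the \emph{scale} $\kappa$ by $H(1)=\kappa^{1-2\delta}$, and put $h=H/H(1)$. For $\delta=0$ we have $\kappa=N$. We use the coordinates
\[
 x=\cosh(t/\kappa)=\cos(\tau/\kappa),\quad t=i\tau,\qquad
 z=\kappa^2(x-1),\qquad r=\kappa|x^2-1|^{1/2}.
\]
Thus $|wH|=r^{1-2\delta}|h|$ and $r\lesssim1+|z|$. The half-plane $\Rea x\ge1$ lies in the sector $|\arg t|\le\pi/4$. By~\eqref{eq:local},
\begin{equation}\label{eq:AB}
 C_+=A-\sec(\pi\delta)\,t^{-2\delta}B,
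\end{equation}
where $A=1+O(t^2)$ is even in $t$, $B=t+O(t^3)$ is odd, and both are analytic for $|t|\le\kappa$. Write
\[
 Y=A-B=e^{-t+\Gamma(t)},\qquad \|\Gamma\|_a=\sup_{|t|\le a}|\Gamma(t)/t^2|.
\]
The function $\Gamma$ determines $A$ and $B$, and it vanishes when $\delta=0$. Finally, set $\sigma=1/100$ and
\[
 \NN=\{\tau:1\le\Rea\tau\le\pi\kappa/2,\ |\Ima\tau|\le(\Rea\tau)^{-\sigma}\},
 \qquad L=i\,\frac{d}{d\tau}\log C_+.
\]
For real $\tau$, the phase $\theta=-\arg C_+$ has derivative $\Rea L$. Estimates on $\NN$ carry over to its mirror image in the line $\Rea\tau=\pi\kappa/2$.

We consider four properties of a rule.
\begin{itemize}
\item[(P1)] $\kappa\ge\kappa_0$ and $\|\Gamma\|_R\le M_1|\delta|$.
\item[(P2)] $|C^2h|(1+r)\le M(1+|z|)^{-3/2}$ for $\Rea x\ge1$.
\item[(P3)] On $\NN$ we have $C_+\ne0$, $|L|\le2|\tau|^\sigma$, and $\Rea L\ge\frac12|\tau|^{-\sigma}$.
\item[(P4)] $|C_+|\ge\frac12\tau^{-3/5}$ for $1\le\tau\le\pi\kappa/2$.
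\end{itemize}
By (P1), $C_+=e^{-t}+o(1)$ and $S=2\cosh t+o(1)$ for $|t|\le R$, $\Ima t\ge0$.

\begin{lemma}\label{lem:bounds}
Under \textup{(P1)--(P4)}, equation~\eqref{eq:Phi} has an even solution, with $\Phi=1+O(\delta)$ for $\Rea x\ge1$. On the set $\Sigma=\{\Rea x\ge0,\ \Rea x^2\le1\}$,
\begin{equation}\label{eq:vK}
 \log v=2\delta\log(1+r)+O(\delta),\qquad |K|\lesssim\frac{|\delta|}{1+|z|}.
\end{equation}
On $\NN$,
\begin{equation}\label{eq:square}
 FC_+-G=vC_+^2\bigl(1+O(\delta|\tau|^{-1/10})\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Note that $\Sigma$ contains the line $\Rea x=1$ and the image of $\NN$.

Let $\Rea x\ge1$ and $\Ima x\ge0$. Since $|h|\ge1$, (P2) gives $S=2iwH(1+O(|z|^{-3/4}))$ for large $|z|$. For bounded $z$ we use (P1). It follows that $|S|\asymp|h|(1+r)^{1-2\delta}$. On $(1,\infty)$, where $\Ima S=2\sin(\pi\delta)|wH|$, it also follows that
\[
 \xi=\delta\,\mathbf 1_{r>1}+O\bigl(\delta\min(r,1/r)^{1/2}\bigr).
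\]
With $s=\kappa^2(x^2-1)$, formula~\eqref{eq:v} becomes
\begin{equation}\label{eq:logv}
 \log v=\int_0^\infty\xi\,\frac{-s}{s'(s'-s)}\,ds',
\end{equation}
where $\xi$ is evaluated at the point with $r^2=s'$. On $\Sigma$ we have $\Rea s\le0$, so the kernel has modulus at most $1/s'$. Thus $\log v=\delta\log(1-s)+O(\delta)$, which is the first part of~\eqref{eq:vK}.

Consequently $|P|\asymp|h|(1+r)$ on $\Rea x=1$. The upper bound extends to $\Rea x\ge1$ by the Phragm\'en--Lindel\"of principle for $P/(h(1+\kappa\sqrt{x^2-1}))$. Hence $|v|=|P/S|\lesssim(1+r)^{2\delta}$ on $(1,\infty)$, and there
\begin{equation}\label{eq:density}
 |PC^2\Ima v|\lesssim|\delta|\min(z^{1/4},z^{-4/3}).
\end{equation}
For $x\in\Sigma$ and $y>1$ we have $|y+x|\ge|y-x|\gtrsim y-1+|x-1|$. Therefore $|K|\lesssim|\delta|\,\|\Phi\|_\infty/(1+|z|)$ on $\Sigma$, for any bounded $\Phi$, and the same bound holds for $K(-x)$.

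Let $\tau_j$ be the coordinate of a zero $y_j\ge0$. By (P1), $\tau_j\ge3/2$. Since $S=2|C_+|\cos\theta$, (P3) and (P4) show that $|dS/d\tau|\gtrsim\tau_j^{-3/5-\sigma}$ at $\tau_j$, and that $[\tau,\tau+1]$ contains $O(\tau^\sigma)$ of these points. Also $W(y_j)\gtrsim\tau_j^{-6/5}$, $v(y_j)^2\gtrsim\tau_j^{-\sigma}$, and $|dx/d\tau|\le\tau/\kappa^2$. So, for $\Rea x\ge0$, the terms of~\eqref{eq:Phi} belonging to $\pm y_j$ have modulus
\begin{equation}\label{eq:term}
 \lesssim|\delta|\,\|\Phi\|_\infty\frac{\tau_j^{4/5+2\sigma}}{\kappa^2|x\mp y_j|},
 \qquad\text{and }\ |x+y_j|\ge|x-y_j|.
\end{equation}
For $\Rea x\ge1$ the denominator is $\gtrsim\tau_j^2$, so the sum is $O(\delta\|\Phi\|_\infty)$. The same holds for $\Rea x\le-1$. Thus the right-hand side of~\eqref{eq:Phi} defines a contraction of $L^\infty(\Delta)$. Its fixed point is even, by uniqueness, and satisfies the stated bounds for $\Phi$ and $K$.

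On $\NN$ we have $|C_\pm|\gtrsim|\tau|^{-3/5}$. At a point $\tau=a+ib$ of its upper or lower edge,
\[
 \bigl|\log|C_+/C_-|\bigr|=\int_{-|b|}^{|b|}\Rea L(a+ib')\,db'\gtrsim a^{-2\sigma}.
\]
Hence $|S|\gtrsim|\tau|^{-3/5-2\sigma}$ on these edges, and by (P1) also on the left edge. On the three edges, moreover, $\kappa^2|x-y_j|\gtrsim\tau_j|\tau-\tau_j|$ and $|\tau-\tau_j|\gtrsim|\tau|^{-\sigma}$. So~\eqref{eq:vK} and~\eqref{eq:term} give
\[
 |\Phi-1|+\Bigl|\frac K{vPC_+^2}\Bigr|\lesssim|\delta|\,|\tau|^{-1/5+4\sigma}
\]
there. By~\eqref{eq:exact}, this proves~\eqref{eq:square} on the three edges. To finish, apply the maximum principle on the union of $\NN$ and its mirror image to the analytic function
\[
 \bigl(\kappa\sin(\tau/\kappa)\bigr)^{1/10}\Bigl(\frac{FC_+-G}{vC_+^2}-1\Bigr).\qedhere
\]
\end{proof}

We mark the normalized quantities belonging to $HF$ with hats. Thus $\widehat C=(FC-G)/c_0$, where $c_0=\Phi(1)-K(1)/2=1+O(\delta)$. The new scale is $\rho\kappa$, where
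\begin{equation}\label{eq:rho}
 \rho^{1-2\delta}=F(1)/c_0=2+K(1)+O(\delta^2).
\end{equation}
In particular $\rho=2+O(\delta)$. A point with old coordinate $\tau$ has new coordinate $\rho\tau$.

\begin{lemma}\label{lem:step}
A rule satisfying \textup{(P1)--(P4)} has a regular extension, which satisfies \textup{(P1)--(P3)}. At the points of $\widehat\NN$ whose old coordinate satisfies $|\tau|\ge3$,
\begin{equation}\label{eq:rec}
 \log|\widehat C_+|=2\log|C_+|+2\delta\log|\tau|+O(\delta),\qquad
 \rho\widehat L=2L+O(\delta|\tau|^{-\sigma}).
\end{equation}
\end{lemma}
\begin{proof}
Choose a multiple $R'$ of $\pi$ in $[0.6R,0.8R]$. By (P1), the circle $|t|=R'$ stays away from the zeros of $S$. On this circle,
\[
 S-2A,\quad W-A^2+B^2,\quad v-1,\quad K,\quad\Phi-1
\]
are all $O_R(\delta)$, by~\eqref{eq:AB} and \eqref{eq:logv}--\eqref{eq:term}. The bounds for $v$ and $K$ hold up to $\Delta$. Indeed, their densities $\xi$ and $\Phi P^2C^2\Ima(1/S)$ continue analytically near $t=R'$ and are $O_R(\delta)$ there. Since $F$ and $G$ are polynomials, the maximum principle gives
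\[
 F=2A+\delta f,\qquad G=A^2-B^2+\delta g,\qquad f,g=O_R(1)\quad(|t|\le R').
\]
By~\eqref{eq:AB},
\begin{gather*}
 c_0\widehat Y(\rho t)=FA-G-\rho^{2\delta}FB=Y^2\bigl(1+\delta q+o(1)\delta\bigr),\\
 q=e^{2t}\bigl(fe^{-t}-g-2\log2\,\sinh2t\bigr).
\end{gather*}
Take logarithms and remove the constant and linear terms. This yields
\begin{equation}\label{eq:Gamma}
 \widehat\Gamma(\rho t)=2\Gamma(t)+\delta\bigl(q(t)-q(0)-q'(0)t+o(1)t^2\bigr).
\end{equation}
Hence $\|\widehat\Gamma\|_R\le0.6\|\Gamma\|_R+O_R(\delta)$, and (P1) persists if $M_1$ is large.

On $\Rea x=1$, formula~\eqref{eq:exact} and $|P|\asymp|h|(1+r)$ give
\[
 |\widehat C^2\hat h|(1+\hat r)\lesssim|\widehat CP|^2\lesssim|vPC^2|^2+|K|^2\lesssim(1+|z|)^{-2}.
\]
The bound extends to $\Rea x\ge1$ by the Phragm\'en--Lindel\"of principle. This proves (P2) for $|z|\ge z_1$, where $z_1$ depends only on $M$. For $|z|\le z_1$ it follows from the new (P1), provided that $M$ exceeds twice the supremum of
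\[
 |e^{-2t}t^{-1}\sinh t|\,(1+|t|)(1+|t|^2/2)^{3/2}\qquad(|\arg t|\le\pi/4).
\]

The first part of~\eqref{eq:rec} follows from~\eqref{eq:vK} and~\eqref{eq:square}. Each point in question is the centre of a disc of radius $\gtrsim|\tau|^{-\sigma}$ contained in $\NN$ and its mirror image. Also $d\log v/d\tau=O(\delta/\tau)$, by~\eqref{eq:logv}. Cauchy's estimate applied to~\eqref{eq:square} now gives the second part. Since $2/\rho=1+O(\delta)$, while $\rho^\sigma$ exceeds $1$ by a fixed amount, (P3) persists at these points. At the remaining points of $\widehat\NN$ it follows from the new (P1).

Normalize the phases to vanish at $x=1$. By~\eqref{eq:weights}, (P1), and (P3), the old nodes are the points where $\theta=\pi,\dots,(N-1)\pi$. By~\eqref{eq:square}, $\hat\theta=2\theta+O(\delta)$ for real $\tau\ge1$. As $HF$ vanishes at the old nodes, $\hat\theta$ equals $2\pi,\dots,2(N-1)\pi$ there. So $\hat\theta$ passes through an odd multiple of $\pi$ in each cell (in the last by symmetry), and each cell contains a zero of $F$. Finally, \eqref{eq:weights} gives $w/\hat\omega=-d\hat\theta/dx$ at every node of the extension. This is positive by the new (P3).
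\end{proof}

Property (P4) depends on the sign of $\delta$, and it requires first-order information. Put $\eta=1/(100T^2)$.

\begin{lemma}\label{lem:universal}
There is a function $\gamma$, independent of the rule and of $\delta$, such that under \textup{(P1)--(P4)}
\[
 \bigl\|\delta^{-1}\widehat\Gamma(t)-2\delta^{-1}\Gamma(t/2)-\gamma(t)\bigr\|_{3T}\le\eta.
\]
\end{lemma}
\begin{proof}
Fix a multiple $T'\ge3T$ of $\pi$, and take $R$ to be a large multiple of $2\pi$. By~\eqref{eq:Gamma}, (P1), and the maximum principle, it suffices to show that $f$ and $g$ can be made as close as we wish to fixed functions on $|t|=T'$. Recall that $F=\Phi vS$ and $G=\Phi vW+K/P$.

By~\eqref{eq:AB} and (P1), the functions $(S-2A)/\delta$ and $(W-A^2+B^2)/\delta$ are within $o(1)$ of fixed functions on this circle. The functions $\delta^{-1}\log v$, $K/\delta$, and $(\Phi-1)/\delta$ are integrals over $\Delta$ or sums over the $y_j$. By \eqref{eq:logv}--\eqref{eq:term}, the points with $|t|>R/2$, including all those with $x<0$, contribute $O_T(R^{-1/10})$.

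For fixed $R$, let $\kappa\to\infty$ and $M_1\delta\to0$. By (P1), the remaining contributions converge uniformly on the circle to the same expressions computed from
\begin{gather*}
 C=e^{-t},\qquad P=2\cosh t,\qquad v=W=\Phi=1,\qquad z=t^2/2,\\
 \xi/\delta=\tanh t,\qquad \Ima v/\delta=-\pi\tanh t.
\end{gather*}
Near $t=T'$ we again use the analyticity of the densities. The limiting expressions obey the same tail bound, so they converge as $R\to\infty$. It remains to choose $R$, then $\kappa_0$, and finally $\varepsilon$.
\end{proof}

For fixed $n$ and $k$, let $\dot\Gamma$ be the derivative of $\Gamma$ with respect to $\delta$ at $0$. We add two properties.
\begin{itemize}
\item[(P5)] $\|\Gamma/\delta-\dot\Gamma\|_{3T}\le4\eta$.
\item[(P6)] $m(\tau):=\delta^{-1}\log|C_+|+\frac32\log\tau\ge0$ for $T\le\tau\le\pi\kappa/2$.
\end{itemize}
Let $k_0$ be the least $k\ge0$ with $2^k(n+1)\ge2\kappa_0$.

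\begin{lemma}\label{lem:base}
The rules $Q_0,\dots,Q_{k_0}$ exist, and $Q_{k_0}$ satisfies \textup{(P1)--(P6)}. It has $\kappa/N=1+o(1)$, and $L=1+o(1)$ on $\NN$.
\end{lemma}
\begin{proof}
Suppose first that $k_0=0$. Formula~\eqref{eq:gauss} determines $C_\pm$, and hence $A$ and $H$, up to $O_a(\delta)$ in the scaled variable on each circle $|Nu|=a\le2R$. The maximum principle gives $\kappa=N(1+O(\delta))$ and $\|\Gamma\|_R=O_R(\delta)$. This also holds for complex $\delta$, so $\|\Gamma-\delta\dot\Gamma\|_R=O_R(\delta^2)$. We obtain (P1) and (P5).

Formula~\eqref{eq:gauss} and Cauchy's estimate give $L=1+O(\delta)$ and $m=\frac12\log\tau+O(1)$ for $\tau\ge1$. Thus (P3), (P4), and (P6) hold if $T$ is large. The Gegenbauer polynomials have nonnegative cosine coefficients~\cite[\S4.9]{SzegoBook}, so $|h(\cosh u)|\le e^{(N-1)\Rea u}$. For $|\arg u|\le\pi/4$ it follows that
\[
 |C^2h|(1+r)(1+|z|)^{3/2}\lesssim(1+N|u|)^5e^{-(N-2)\Rea u}\lesssim1.
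\]
These constants do not involve $M$, so we may choose $M$ such that (P2) holds with $M/2$.

Only finitely many $n$ have $k_0>0$. For each of them, $Q_{k_0}$ is analytic in $\delta$ and is a Gauss rule at $\delta=0$. This gives (P1), (P3), (P4), (P5), and the last assertion, if $M_1$ is large and $\varepsilon$ small. It also gives (P2), since the left-hand side of the last display is $O(|x|^{-1/2})$ at infinity, uniformly in $\delta$. Finally, $m$ converges uniformly as $\delta\to0$. By Lemma~\ref{lem:variation}, its limit is at least $\frac12\log\tau-O(1)>0$.
\end{proof}

\begin{proposition}\label{prop:induction}
If $0<\delta\le\varepsilon$, then every $Q_k$ with $k\ge k_0$ exists and satisfies \textup{(P1)--(P6)}. If $-\varepsilon\le\delta<0$, $k\ge k_0$, and $Q_k$ satisfies \textup{(P1)--(P6)}, then $Q_{k+1}$ exists and has all these properties except possibly \textup{(P4)}. In both cases,
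\begin{equation}\label{eq:double}
 \hat m(\rho\tau)\ge2m(\tau)+1\qquad(T\le\tau\le\pi\kappa/2).
\end{equation}
\end{proposition}
\begin{proof}
We use induction on $k$, for all $\delta\in(0,\varepsilon]$ at once. Lemma~\ref{lem:step} gives the extension and (P1)--(P3). Letting $\delta\to0^+$ in Lemma~\ref{lem:universal} shows that its inequality also holds for the derivatives at $\delta=0$. Subtract the two inequalities. The map $\Gamma\mapsto2\Gamma(\cdot/2)$ has norm at most $1/2$, so the new left-hand side of (P5) is at most $\frac12\cdot4\eta+2\eta=4\eta$.

By~\eqref{eq:rec}, $\hat m(\rho\tau)=2m(\tau)+\frac12\log\tau+O(1)$. For large $T$ this proves~\eqref{eq:double}, and hence (P6) for new coordinates beyond $3T$. At a point with new coordinate $\tau\in[T,3T]$, formula~\eqref{eq:AB} gives
\[
 \delta^{-1}\log|\widehat C_+|=\delta^{-1}\Rea\widehat\Gamma(i\tau)+\chi(\tau)+o(1),
 \qquad\chi(\tau)=2\Rea\bigl(e^{t}\log t\,\sinh t\bigr)\big|_{t=i\tau}.
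\]
By the new (P5), this differs from its limit as $\delta\to0$ by at most $36\eta T^2+o(1)<1$. That limit is the derivative in Lemma~\ref{lem:variation}; the variation of the scale contributes nothing, because $|\widehat C_+|=1$ on $(-1,1)$ when $\delta=0$. Thus $\hat m\ge\frac12\log\tau-O(1)\ge0$, which completes (P6).

For $\delta>0$, (P6) gives $|\widehat C_+|\ge\tau^{-3\delta/2}$ for $\tau\ge T$. Together with (P1), this proves (P4) and closes the induction. For $\delta<0$ the same argument applies, apart from this last step, since the inequality for the derivatives is now known for every $k$.
\end{proof}

\section{Potential estimates and completion of the proofs}\label{sec:break}

In the next two lemmas we assume that $-1<\delta<0$ and that the process is infinite. Node polynomials are now monic, and $v(0)=1$. Let $\mu$ be a weak limit of the normalized counting measures of the nodes, and put
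\[
 U(x)=\int\log|x-y|\,d\mu(y).
\]

Let $N'>4$ be divisible by $4$, and let $l=3N'/4$. A rule of size $N'$ in the process is exact to degree $2l-2$. If $a<b$ are consecutive zeros of the Gegenbauer polynomial $p_l$, then $p_l^2/((x-a)(x-b))$ has integral zero and is nonnegative outside $(a,b)$. Since the weights are positive, some node lies in $(a,b)$. This is the classical separation argument; see~\cite[\S3.3]{SzegoBook}. The zeros of $p_l$ have the arcsine limit distribution, so in the variable $\varphi=\arccos x$ we obtain
\[
 d\mu\ge\frac3{4\pi}\,d\varphi.
\]

Fix one rule of size $N$ in the process, with cell endpoints at the angles $0=\varphi_0<\dots<\varphi_N=\pi$. Assume that
\begin{equation}\label{eq:cells}
 \varphi_i-\varphi_{i-1}\ge(1-\vartheta)\pi/N\qquad(1\le i\le N)
\end{equation}
for some $\vartheta\in[0,1/2]$, and put $\alpha=\frac14+\frac34\vartheta$ and $x_*=1+3N^{-2}$. By interlacing, $N\mu=\sum\mu_i$, where $\mu_i$ is a probability measure on the $i$th closed cell. By the bound for $\mu$, each cell has angular length at most $4\pi/(3N)$. Moreover, $\mu_i$ is the sum of a measure of mass $1-\alpha$ that is uniform in $\varphi$ and a positive measure of mass $\alpha$.

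\begin{lemma}\label{lem:potential}
There is an absolute constant $c$ such that $U(x)\ge U(x_*)-c/N$ for all $x\in\mathbb C$.
\end{lemma}
\begin{proof}
By symmetry and upper semicontinuity, we may fix $x$ in the open first quadrant. In this proof $H,C,F,G,\dots$ belong to a later rule, of size $N'$ divisible by $4$. Implied constants may depend on $x$, $N$, and $\lambda$, but not on $N'$. The letter $c$ denotes absolute constants. Consider the even function
\[
 \mathcal K=(1-x^2)\,v\,(GS-FW)=(1-x^2)\,vS\,(G-FW/S).
\]

We first show that $\mathcal K$ is bounded. In the formula~\eqref{eq:local} for $S$, one of the two terms dominates near $1$. There $S$ has no zeros and has bounded argument, and $w/S$ is bounded. Hence $W/S$ is bounded near $1$. By~\eqref{eq:im}, $vS$ is analytic in a punctured disc about $1$. It is zero-free with bounded argument, so the singularity is not essential. Since $\xi>-1$, formula~\eqref{eq:v} gives $v\le(1-x^2)^{-1}$ on $(0,1)$. So $vS$ has at most a simple pole, and $\mathcal K$ is bounded near $\pm1$.

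At infinity, evenness improves the decay rates to $C=O(x^{-N'/2-2})$ and $FC-G=O(x^{-N'-2})$. In the upper half-plane, $GS-FW=GC-C_-(FC-G)$. The two terms have orders at most $|x|^{-4}$ and $|x|^{-2-2\delta}$, so $\mathcal K$ is bounded there too.

The function $\mathcal K$ is real on $(0,1)$ and on the imaginary axis. On $(1,\infty)$, \eqref{eq:im} gives $\Ima\mathcal K=(1-y^2)FC^2\Ima v$, which has constant sign. Let $J=[1+N^{-2},1+2N^{-2}]$. The Poisson formula for the quadrant yields
\[
 |\mathcal K(x)|\gtrsim\int_JFC^2|v|\,\frac{|\Ima S|}{|S|}\,dy.
\]
At $x$ and on $J$, interlacing gives $|F|\asymp|H|$. Positivity of the weights and~\eqref{eq:C} give $|C|\lesssim|H|$ and $|FC-G|\lesssim|H|^2$. Hence $|\mathcal K(x)|\lesssim|H(x)|^3$, and $|\Ima S|\gtrsim|S|$ on $J$. Since $|\xi|\le1$, the $L^2$ bound for the Hilbert transform gives $\int_J\bigl|\log|v|\bigr|\lesssim1$. Writing $\langle\cdot\rangle_J$ for the mean over $J$, we deduce from Jensen's inequality that
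\begin{equation}\label{eq:jensen}
 3\log|H(x)|\ge\langle\log H\rangle_J+2\langle\log|C|\rangle_J-O(1).
\end{equation}

Let $J'=[1-2N^{-2},1-N^{-2}]$. For $y\in[-1,1]$, the mean of $\log|\cdot-y|$ over $J$ or $J'$ is at least $\log(x_*-y)-c/(1+N^2(1-y))$. Each cell of the fixed rule contains at most $N'/N+1$ nodes. Summing with the help of~\eqref{eq:cells}, we find that
\begin{equation}\label{eq:means}
 \min\{\langle\log|H|\rangle_J,\ \langle\log|H|\rangle_{J'}\}\ge\log H(x_*)-cN'/N.
\end{equation}
Continue $C$ from the upper half-plane to the domain
\[
 \Omega=\{1+N^{-2}se^{i\phi}:\tfrac12<s<3,\ -\tfrac\pi2<\phi<\tfrac{3\pi}2\}.
\]
For $\zeta\in\Omega$ and $y\le1$ we have $|\zeta-y|\le x_*-y$, so~\eqref{eq:C} gives $|C|\lesssim H(x_*)$ on $\Omega$. Thus $\psi=\log|C/H(x_*)|-c'$ is negative and subharmonic on $\Omega$, for some $c'=O(1)$. On $J'$ we have $|C|\ge w|H|$, so $\max_{J'}\psi\ge-cN'/N-O(1)$.

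Every negative subharmonic function on $\Omega$ satisfies $\langle\psi\rangle_J\ge c\max_{J'}\psi$. Indeed, those with $\max_{J'}\psi\ge-1$ form a bounded set in $L^1_{\rm loc}(\Omega)$ by~\cite[Theorem~4.1.9]{Hormander}, and the Riesz decomposition then bounds their means over $J$. The constant is absolute, by scaling. Hence
\[
 \langle\log|C|\rangle_J\ge\log H(x_*)-cN'/N-O(1).
\]
Insert this and~\eqref{eq:means} in~\eqref{eq:jensen}, divide by $3N'$, and let $N'\to\infty$ along the subsequence defining $\mu$.
\end{proof}

\begin{lemma}\label{lem:necessary}
The node polynomial $H$ of the fixed rule satisfies $H(1)\lesssim2^{-N}N^{1+\alpha}$. If $\phi\le\pi/2$ is the angular midpoint of a cell, then $|H(\cos\phi)|\gtrsim(N\phi)^{-1-2\alpha}H(1)$. The implied constants are absolute.
\end{lemma}
\begin{proof}
If $f(\varphi)$ is smooth and monotone on the $i$th cell, the decomposition of $\mu_i$ gives
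\begin{equation}\label{eq:trap}
 \Bigl|\int f\,d\mu_i-\frac{f(\varphi_{i-1})+f(\varphi_i)}2\Bigr|
 \le\frac\alpha2|f(\varphi_i)-f(\varphi_{i-1})|+O\bigl(N^{-2}\max|f''|\bigr).
\end{equation}
First take $f=\log(x_*-\cos\varphi)$. It increases from $-2\log N+O(1)$ to $O(1)$, and $|f''|\lesssim(\varphi+1/N)^{-2}$. Summing~\eqref{eq:trap} yields
\[
 NU(x_*)\ge\log H(x_*)-(1+\alpha)\log N-O(1).
\]
The mean of $U$ with respect to the arcsine law is $-\log2$. So $NU(x_*)\le-N\log2+c$ by Lemma~\ref{lem:potential}. As $H(1)\le H(x_*)$, the first bound follows.

Next take $f=\log\bigl(|\cos\phi-\cos\varphi|/(x_*-\cos\varphi)\bigr)$ and put $\ell=\log(N\phi)$. This function decreases on $[0,\phi)$ and increases on $(\phi,\pi]$. Up to $O(1)$, it equals $2\ell$ at $0$, equals $-\ell$ at both ends of the cell containing $\phi$, and vanishes at $\pi$. On that cell we use $f\le-\ell+O(1)$. On the other cells we use~\eqref{eq:trap}. There the total variation is $4\ell+O(1)$, and $|f''|\lesssim(\varphi+1/N)^{-2}+(\varphi-\phi)^{-2}$. By Lemma~\ref{lem:potential},
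\[
 -c\le N\bigl(U(\cos\phi)-U(x_*)\bigr)\le\log\frac{|H(\cos\phi)|}{H(x_*)}+(1+2\alpha)\ell+O(1).
\]
This proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}]
For the Gauss rule, the function $y=(\sin\varphi)^\lambda H(\cos\varphi)$ vanishes at all cell endpoints and satisfies
\[
 y''+\Bigl((n+\lambda)^2-\frac{\lambda(\lambda-1)}{\sin^2\varphi}\Bigr)y=0;
\]
see~\cite[\S4.7]{SzegoBook}. By Sturm's comparison theorem, every cell has angular length at least $\pi/(n+\lambda)$. Hence~\eqref{eq:cells} holds with $\vartheta=1/N$. The monic Gegenbauer polynomial has
\[
 H(1)=2^{-n}(2\lambda)_n/(\lambda)_n\asymp2^{-N}N^\lambda.
\]
If the process is infinite, Lemma~\ref{lem:necessary} gives $N^\lambda\lesssim N^{5/4}$. This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\delta=0$ is classical. For $0<\delta\le\varepsilon$ the process is infinite, by Lemma~\ref{lem:base} and Proposition~\ref{prop:induction}.

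Let $-\varepsilon\le\delta<0$, and suppose that the process is infinite. We return to the normalization of Section~\ref{sec:step}. Follow the point $x$ that has coordinate $\tau=T$ for $Q_{k_0}$. If (P4) holds for $Q_{k_0},\dots,Q_{k_0+j}$, then for the last of these rules the point has $\tau\le3^jT$ and, by~\eqref{eq:double}, $m\ge2^j-1$. Since $\log|C_+|=-|\delta|m+\frac32|\delta|\log\tau$, property (P4) forces
\[
 |\delta|(2^j-1)\le\log(2\cdot3^jT).
\]
So there is a first $k_1>k_0$ for which (P4) fails, and $k_1-k_0=O_T(\log(1/|\delta|))$.

The rule $Q_{k_1}$ still satisfies (P1)--(P3). Each step changes $\kappa/N$ by a factor $1+O(\delta)$. By~\eqref{eq:rec}, it changes $L$ at a fixed real point with $\tau\ge3$ by $O(\delta(1+|L|))$. For $1\le\tau\le10$, (P1) gives $L=1+o(1)$ at every step. Starting from Lemma~\ref{lem:base}, we conclude that $Q_{k_1}$ has $\kappa/N=1+o(1)$ and $L=1+o(1)$ for $1\le\tau\le\pi\kappa/2$. The phase increases by $\pi$ across each cell, so~\eqref{eq:cells} holds with $\vartheta=1/30$. Then $1+2\alpha=31/20$.

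By (P1), the point at which (P4) fails has $\tau>R$. Let $\phi$ be the angular midpoint of its cell. Since $N$ is even, we may take $\phi\le\pi/2$. Also $N\phi\ge R/2$. As $L$ is bounded, $|C_+(\cos\phi)|\lesssim(N\phi)^{-3/5}$. By~\eqref{eq:weights},
\[
 |h(\cos\phi)|\le r^{-1+2\delta}|C_+(\cos\phi)|\lesssim(N\phi)^{-8/5}.
\]
Lemma~\ref{lem:necessary} gives $|h(\cos\phi)|\gtrsim(N\phi)^{-31/20}$. Both implied constants are absolute, so the two bounds contradict each other once $R$ is large. The process therefore breaks down.
\end{proof}

\end{document}
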